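\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}
\usepackage{enumitem}
\calclayout

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\holo}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ttau}{\tilde{\tau}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The symplectic density property for cotangent bundles]{A short proof of the Symplectic Density Property for cotangent bundles}
\author{Claude}
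\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Kutzschebauch proved that cotangent bundles of holomorphically flexible Stein manifolds have the symplectic density property. We derive this theorem, together with its algebraic and real versions, from one Poisson bracket identity and one induction. We also give a self-contained proof of the resulting Carleman approximation of Hamiltonian diffeomorphisms of real cotangent bundles.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complex manifold can carry so many complete vector fields that their Lie combinations approximate every holomorphic vector field. Flows can then be approximated by automorphisms. This is the starting point of Anders\'en--Lempert theory, surveyed by Franc Forstneri\v{c} and Frank Kutzschebauch in \cite{FK}. In the symplectic branch of the theory, Gaofeng Huang and Kutzschebauch \cite{HK} recently obtained a large class of examples among cotangent bundles and applied it to the approximation of real Hamiltonian diffeomorphisms. The three theorems below are theirs. The purpose of this paper is to give simpler proofs.

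\medskip

A holomorphic vector field is called complete if its flow exists for all complex times. Lie algebras are complex, and density refers to the compact-open topology.

\begin{definition}
A smooth affine variety with an algebraic symplectic form has the \textbf{algebraic Hamiltonian density property} if its Lie algebra of algebraic Hamiltonian vector fields is generated by complete elements. Using symplectic vector fields instead, one gets the \textbf{algebraic symplectic density property}. A smooth affine variety is \textbf{flexible} if each of its tangent spaces is spanned by locally nilpotent vector fields.
\end{definition}

\begin{maintheorem}\label{thm:alg}
Let $M$ be a smooth complex affine variety whose tangent spaces are spanned by complete algebraic vector fields, for instance a flexible one. Then $T^*M$ has the algebraic Hamiltonian and the algebraic symplectic density property.
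\end{maintheorem}

In the holomorphic category, equality is replaced by density.

\begin{definition}
A Stein manifold with a holomorphic symplectic form has the \textbf{Hamiltonian} (resp.\ \textbf{symplectic}) \textbf{density property} if the complete holomorphic Hamiltonian (resp.\ symplectic) vector fields generate a dense Lie subalgebra of all such fields. A Stein manifold is \textbf{holomorphically flexible} if each of its tangent spaces is spanned by complete holomorphic vector fields.
\end{definition}

\begin{maintheorem}\label{thm:holo}
If $M$ is a holomorphically flexible Stein manifold, then $T^*M$ has the Hamiltonian and the symplectic density property. This applies in particular when $M$ is a Stein manifold with the density property.
\end{maintheorem}

For the application, recall that a \textbf{complexification} of a smooth manifold $M_\R$ is a complex manifold $M$ with an antiholomorphic involution $\tau$ whose fixed-point set is $M_\R$. We call $M$ \textbf{$\tau$-holomorphically flexible} if its tangent spaces are spanned by complete holomorphic vector fields whose real-time flows commute with $\tau$.

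\begin{definition}
A group $G_\R$ of diffeomorphisms of a manifold $X_\R$ is \textbf{holomorphically approximable} if, for some complexification $(X,\sigma)$, some group of holomorphic automorphisms of $X$ commuting with $\sigma$ restricts to a subgroup of $G_\R$ which is dense in the Whitney topology.
\end{definition}

\begin{maintheorem}\label{thm:carleman}
Let $M_\R$ be a smooth manifold with a Stein, $\tau$-holomorphically flexible complexification $(M,\tau)$. Then the group of Hamiltonian diffeomorphisms of $T^*M_\R$ is holomorphically approximable, by symplectic automorphisms of $T^*M$.
\end{maintheorem}

Let $h_V$ be the fiberwise linear function on $T^*M$ defined by a vector field $V$ on $M$. As observed in \cite[Lemma 2.5]{HK}, if $V$ is complete and $f$ is a function on $M$, then $fh_V^m$ is a linear combination of complete Hamiltonians. The difficulty is to pass from these pure powers to mixed products $fh_{W_1}\cdots h_{W_j}$. The proof in \cite{HK} saturates a sheaf under Lie derivatives, prescribes jets of vector fields, and uses the irreducibility of symmetric powers under $\mathfrak{gl}_n$. It then spreads sections over $M$ by transitivity of the automorphism group, a Baire category argument and an induction on dimension. Curves are treated separately, and the argument is repeated in the real setting.

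We replace all of this by the identity
\begin{equation}\label{identity}
\{PQ,g\}=\{P,gQ\}+\{Q,gP\}.
\end{equation}
It allows us to trade one factor $h_V$ for an arbitrary factor $h_W$, at the cost of a coefficient $V(g)$. These coefficients have no common zero, and that finishes the proof. The whole step is Proposition \ref{key}. It involves no automorphisms and is the same in all dimensions and in all settings. In particular it covers a one-dimensional case left open in \cite{HK}, see Section \ref{sec:example}.

\medskip

Earlier examples with the Hamiltonian density property include $\C^{2n}$ by Forstneri\v{c} \cite{F96}, closed coadjoint orbits by Fusheng Deng and Erlend Wold \cite{DW}, and Calogero--Moser spaces, tori and products by Rafael Andrist and Huang \cite{AH1,AH2}. The identity \eqref{identity} is a classical consequence of the Leibniz rule. The idea of combining two brackets to find a module inside a Lie algebra is familiar from the compatible pairs of Shulim Kaliman and Kutzschebauch \cite{KK}.

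The passage from density to Carleman approximation was developed by Kutzschebauch and Wold \cite{KW}, Deng and Wold \cite{DW} and Huang \cite{H}, and in general form in \cite{DHKW,HK}. We keep their scheme of approximating and cutting off the error, with two shortcuts. The Gaussian kernel of Weierstrass replaces the Chirka--Smirnov and Mergelyan theorems. Alternating between a map and its inverse lets each inductive step use a single approximation.

\medskip

Section \ref{sec:prelim} collects elementary facts about $T^*M$, and Section \ref{sec:density} proves Theorems \ref{thm:alg} and \ref{thm:holo}. Theorem \ref{thm:carleman} is proved in Section \ref{sec:carleman}, and Section \ref{sec:example} treats the cylinder. No result of \cite{HK} or \cite{DHKW} is used without proof.

\section{Vector Fields and Functions on the Cotangent Bundle}\label{sec:prelim}

In this section and the next, $M$ is a smooth affine variety or a Stein manifold, of positive dimension. Functions, forms and vector fields are algebraic in the first case and holomorphic in the second, and $\holo$ denotes the corresponding algebra of functions.

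\subsection{Complete Hamiltonians}

In canonical coordinates the symplectic form of $\pi\colon T^*M\to M$ is $\omega=\sum_i dq^i\wedge dp_i$. The Hamiltonian vector field $\xi_F$ of a function $F$ is defined by $i_{\xi_F}\omega=dF$, and we put $\{F,G\}=\xi_F(G)$. Then $F\mapsto\xi_F$ is a homomorphism of Lie algebras. We call $F$ \textbf{complete} if $\xi_F$ is complete.

We regard $\holo(M)$ as a subalgebra of $\holo(T^*M)$ and write $h_V(q,p)=p(V(q))$ for a vector field $V$ on $M$. For $f,g\in\holo(M)$,
\begin{equation}\label{brackets}
\{f,g\}=0,\qquad \{h_V,g\}=V(g).
\end{equation}

\begin{lemma}[cf.\ {\cite[\S 2.1]{HK}}]\label{complete}
If $V$ is complete, then $(h_V+f)^k$ is complete for all $f\in\holo(M)$ and $k\ge1$.
\end{lemma}

\begin{proof}
Hamilton's equations for $H=h_V+f$ are
\[
\dot q=V(q),\qquad \dot p_i=-\sum_a p_a\,\partial_iV^a(q)-\partial_if(q).
\]
The solutions of the first are defined on $\C$. Along such a solution, the second is an inhomogeneous linear equation over the simply connected domain $\C$, so its solutions are global too. Thus $H$ is complete. So is $H^k$, because $\xi_{H^k}=kH^{k-1}\xi_H$ and $H$ is constant along the orbits of $\xi_H$.
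\end{proof}

\subsection{Homogeneous functions}

We identify sections of $\sym^jTM$ with functions on $T^*M$ that are homogeneous of degree $j$ on the fibers. The product $W_1\cdots W_j$ corresponds to $h_{W_1}\cdots h_{W_j}$. By Taylor expansion along the fibers, the homogeneous functions span $\holo(T^*M)$ in the affine case, and a dense subspace in the Stein case. We need one standard fact about sections.

\begin{lemma}\label{module}
Let $S$ be a set of sections of a vector bundle $E\to M$ whose values span every fiber. Then the $\holo(M)$-module generated by $S$ equals $\Gamma(M,E)$ in the affine case, and is dense in it in the Stein case.
\end{lemma}

\begin{proof}
In the affine case the quotient module vanishes at every maximal ideal, by Nakayama's lemma. In the Stein case let $K\subset M$ be compact and $\holo(M)$-convex. Finitely many $s_i\in S$ span $E$ over a Stein neighborhood of $K$. By Cartan's Theorem B, any section is there of the form $\sum f_is_i$ with holomorphic $f_i$. By the Oka--Weil theorem, the $f_i$ are uniform limits on $K$ of functions in $\holo(M)$.
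\end{proof}

\subsection{Real structures}\label{sec:real}

An antiholomorphic involution $\sigma$ of a complex manifold acts antilinearly on holomorphic functions, forms and vector fields, by $f^\sigma=\overline{f\circ\sigma}$, $\beta^\sigma=\overline{\sigma^*\beta}$ and $V^\sigma=\overline{\sigma_*V}$. An object $a$ is \textbf{$\sigma$-compatible} if $a^\sigma=a$. For a complete vector field, this means that its real-time flow commutes with $\sigma$. Every $a$ is a combination of two compatible objects:
\begin{equation}\label{split}
a=\frac{a+a^\sigma}{2}+i\,\frac{a-a^\sigma}{2i}.
\end{equation}

Let $\tau$ be an antiholomorphic involution of $M$, antiregular in the affine case. It induces the involution $\ttau(q,p)=(\tau(q),\overline{\tau^*p})$ of $T^*M$. If we use coordinates $q^i$ on an open set $U$ and $\overline{q^i\circ\tau}$ on $\tau(U)$, then $\ttau$ is complex conjugation of the canonical coordinates. Hence $\omega$ is $\ttau$-compatible, and so are $h_V+f$ and $\xi_{h_V+f}$ when $V$ and $f$ are $\tau$-compatible. Near a fixed point of $\tau$ the $q^i$ can be chosen $\tau$-compatible. This shows that the fixed-point set of $\ttau$ is $T^*M_\R$ and that $\omega$ restricts to its canonical form.

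\section{Proof of the Density Theorems}\label{sec:density}

The following proposition is the heart of the paper.

\begin{proposition}\label{key}
Let $\cV$ be a set of vector fields spanning every tangent space of $M$. Let $L\subset\holo(T^*M)$ be a Lie subalgebra such that
\begin{equation}\label{pure}
fh_V^m\in L\quad\text{for all } f\in\holo(M),\ V\in\cV,\ m\ge0.
\end{equation}
Then $L$ equals $\holo(T^*M)$ in the affine case, and is dense in it in the Stein case.
\end{proposition}

\begin{proof}
Let $A_j$ be the $\holo(M)$-module generated by the products $h_{W_1}\cdots h_{W_j}$ with $W_i\in\cV$, and let $A_0=\holo(M)$. Fix $V\in\cV$ and $g\in\holo(M)$, and put $h=h_V$ and $u=V(g)$. We claim that
\begin{equation}\label{claim}
u^j\,h^m\,A_j\subset L\quad\text{for all } j,m\ge0.
\end{equation}

For $j=0$ this is \eqref{pure}. Assume it for some $j$ and all $m$. Take $F\in A_j$ and $W\in\cV$, and set
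\[
P=u^jh^{m+1}F,\qquad Q=h_W.
\]
Then $P,gP\in L$ by induction, and $Q,gQ\in L$ by \eqref{pure}. By the Leibniz rule,
\[
\{P,gQ\}+\{Q,gP\}=Q\{P,g\}+P\{Q,g\}=\{PQ,g\},
\]
so $\{PQ,g\}\in L$. On the other hand, \eqref{brackets} gives
\[
\{PQ,g\}=(m+1)\,u^{j+1}h^m\,Fh_W+u^jh^{m+1}\{Fh_W,g\}.
\]
Again by \eqref{brackets} we have $\{Fh_W,g\}\in A_j$, so the last term lies in $L$ by induction. Hence $u^{j+1}h^mFh_W\in L$. The products $Fh_W$ span $A_{j+1}$ linearly, and \eqref{claim} follows.

Now take $m=0$. We find that $L$ contains the $\holo(M)$-module generated by the sections
\[
V(g)^j\,h_{W_1}\cdots h_{W_j},\qquad g\in\holo(M),\quad V,W_1,\dots,W_j\in\cV,
\]
of $\sym^jTM$. These span every fiber, because at any given point $V(g)\ne0$ for suitable $V$ and $g$. By Lemma \ref{module}, $L$ contains all homogeneous functions of degree $j$ in the affine case, and its closure does so in the Stein case. Since $j$ is arbitrary, we are done.
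\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:alg} and \ref{thm:holo}]
Let $\cV$ be the set of complete vector fields on $M$, and let $L$ be the Lie algebra generated by the complete functions on $T^*M$. For $V\in\cV$, $f\in\holo(M)$ and $m\ge0$, Lemma \ref{complete} gives
\begin{equation}\label{lambda}
(h_V+\lambda f)^{m+1}\in L\quad\text{for all }\lambda\in\R.
\end{equation}
A polynomial with values in a linear subspace has its coefficients in that subspace. The coefficient of $\lambda$ in \eqref{lambda} is $(m+1)fh_V^m$. So \eqref{pure} holds, and Proposition \ref{key} yields the Hamiltonian density property.

Next let $\xi$ be a symplectic vector field. Write the closed form $i_\xi\omega$ locally as $\sum a_i\,dq^i+\sum b^i\,dp_i$, and let $\beta$ be its restriction to the zero section. The homotopy formula for $(q,p)\mapsto(q,tp)$ gives
\[
i_\xi\omega=\pi^*\beta+dF,\qquad F(q,p)=\int_0^1\sum_i b^i(q,tp)\,p_i\,dt.
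\]
The function $F$ is globally defined. It is regular in the affine case, where the integrand is polynomial in $t$. The field $\xi-\xi_F$ is symplectic, and it is complete since its flow is $(q,p)\mapsto(q,p-t\beta(q))$. The symplectic density property follows.

Finally, suppose that $M$ is Stein and that its complete vector fields generate a dense Lie algebra. The closed linear span of the complete fields is a Lie algebra, because $[V,W]$ is the limit of $(\varphi_t^*W-W)/t$ for the flow $\varphi_t$ of $V$. So it contains every holomorphic vector field. Evaluating at a point and using Cartan's Theorem A, we see that $M$ is holomorphically flexible.
\end{proof}

The real version needs no further idea.

\begin{proposition}\label{real}
Suppose that complete $\tau$-compatible vector fields span every tangent space of $M$. Then the complete $\ttau$-compatible functions generate $\holo(T^*M)$ as a Lie algebra in the affine case, and a dense subalgebra in the Stein case. The same holds for symplectic vector fields in place of functions.
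\end{proposition}

\begin{proof}
In the preceding proof, form $\cV$ and $L$ from compatible objects only. Then \eqref{lambda} holds for compatible $f$. Hence so does \eqref{pure}, which extends to all $f$ by \eqref{split}. Now apply Proposition \ref{key}. For the last assertion, apply \eqref{split} to the closed form $\beta$.
\end{proof}

\section{Carleman Approximation of Hamiltonian Diffeomorphisms}\label{sec:carleman}

Let $(X,\sigma)$ be a Stein complexification of $X_\R$, and let $\omega$ be a $\sigma$-compatible holomorphic symplectic form on $X$. It restricts to a real symplectic form on $X_\R$. Write $\aut^\sigma_\omega(X)$ for the group of holomorphic symplectic automorphisms commuting with $\sigma$. Throughout this section we assume:
\begin{equation}\label{D}\tag{D}
\text{the complete $\sigma$-compatible functions generate a dense Lie subalgebra of $\holo(X)$.}
\end{equation}

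Put $I=[0,1]$. A \textbf{Hamiltonian isotopy} of $X_\R$ is a smooth family of diffeomorphisms $(\varphi_t)_{t\in I}$ with $\varphi_0=\id$ whose generating vector field is Hamiltonian for each $t$. No support condition is imposed. These isotopies form a group under composition at each time, and their time-one maps are the \textbf{Hamiltonian diffeomorphisms}. \emph{Smooth convergence} of isotopies means locally uniform convergence on $I\times X_\R$ with all derivatives.

Fix a metric $d_k$ on the jet space $J^k(X_\R,X_\R)$. The following statement is \cite[Theorem 4.12]{HK}, see also \cite{DHKW}. We add that the restriction of $\Phi$ is Hamiltonian, since Theorem \ref{thm:carleman} requires this.

\begin{theorem}\label{general}
Let $\varphi_1$ be a Hamiltonian diffeomorphism of $X_\R$, let $k\in\N$, and let $\epsilon$ be a positive continuous function on $X_\R$. Then there is $\Phi\in\aut^\sigma_\omega(X)$ such that $\Phi|_{X_\R}$ is a Hamiltonian diffeomorphism and
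\[
d_k\big(j^k\Phi(x),j^k\varphi_1(x)\big)<\epsilon(x)\quad\text{for all }x\in X_\R.
\]
\end{theorem}

We first make two standard reductions, as in \cite[\S 4]{HK}.

If $F$ and $G$ are complete and compatible, then so is $G\circ\exp(t\xi_F)$ for real $t$, and its derivative at $t=0$ is $\{F,G\}$. Thus the closed linear span of such functions is a Lie algebra, and it equals $\holo(X)$ by \eqref{D}. Applying the projection $G\mapsto(G+G^\sigma)/2$, we see that
\begin{equation}\label{span}
\begin{gathered}
\text{every compatible function is a locally uniform limit of}\\
\text{real linear combinations of complete compatible functions.}
\end{gathered}
\end{equation}

If $e$ is a proper holomorphic embedding of $X$ into a Euclidean space, then so is $(e+e^\sigma,\,i(e-e^\sigma))$. We may therefore assume that $X\subset\C^N$ is a closed submanifold and that $\sigma$ is complex conjugation, so that $X_\R=X\cap\R^N$. For $r\in\R$ set
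\[
D_r=\{z\in X:|\re z|+|\im z|\le r\},\qquad D_r^\R=D_r\cap X_\R,
\]
and let $U_r\subset D_r$ be the open set defined by the strict inequality. These sets are empty for $r<0$.

Let $\cG$ be the group generated by the families $t\mapsto\exp(b(t)\xi_F)$, $t\in I$, where $F$ is complete and compatible and $b$ is a real polynomial with $b(0)=0$. Each element of $\cG$ is a path in $\aut^\sigma_\omega(X)$ and restricts to a Hamiltonian isotopy of $X_\R$.

We will use the convergence of consistent algorithms, see \cite[Theorem 2.1.26]{AM} and, for the uniformity, \cite[\S 3.3]{DW}: \emph{if $T_\varepsilon(y)$ is smooth in $(\varepsilon,y)$, with $T_0=\id$ and $\partial_\varepsilon T_\varepsilon|_{\varepsilon=0}=\zeta$, then the iterates $(T_{1/m})^m$ converge to the time-one map of $\zeta$, uniformly on every compact set on which the flow exists up to time one.}

\begin{lemma}\label{local}
Let $\psi$ be a Hamiltonian isotopy of $X_\R$ whose Hamiltonians $H_t$ vanish on a fixed neighborhood of $D_r^\R$. Then there are $\Theta^\nu\in\cG$ such that $\Theta^\nu\to\psi$ smoothly and $\Theta^\nu_1\to\id$ uniformly on $D_r$.
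\end{lemma}

\begin{proof}
By a diagonal argument, it suffices to approximate $\psi$ in the $C^n$-norm on $I\times B$, for a given $n$ and a given compact set $B\subset X_\R$, while approximating $\id$ on $D_r$.

Cut off $H$ outside a neighborhood of the trajectories of $B$. Extend the result to a compactly supported smooth real function $\tilde H$ on $\R\times\R^N$ which vanishes for $|x|\le r+2\delta$, for some $\delta>0$. The entire functions
\[
G^\lambda(t,z)=\Big(\frac{\lambda}{\pi}\Big)^{\frac{N+1}{2}}\int_{\R\times\R^N}\tilde H(s,x)\,e^{-\lambda(t-s)^2-\lambda\sum_i(z_i-x_i)^2}\,ds\,dx
\]
are real on $\R\times\R^N$, and they converge there to $\tilde H$ with all derivatives as $\lambda\to\infty$. If $z\in D_{r+\delta}$ and $|x|\ge r+2\delta$, then $|\re z-x|\ge|\im z|+\delta$, so
\[
\re\sum_i(z_i-x_i)^2=|\re z-x|^2-|\im z|^2\ge\delta^2.
\]
Hence $G^\lambda\to0$ uniformly on $I\times D_{r+\delta}$.

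Fix a large $\lambda$. Truncate the Taylor series of $G^\lambda$ in $t$ and apply \eqref{span} to its coefficients. In this way $G^\lambda$ is approximated, locally uniformly on $\C\times X$, by functions
\[
G_t=b_1(t)F_1+\dots+b_l(t)F_l
\]
with real polynomials $b_i$ and complete compatible $F_i$. By the Cauchy estimates and continuous dependence for ordinary differential equations, we can choose $\lambda$ and $G$ so that the flow $\theta_t$ of $\xi_{G_t}$ exists on $I\times(B\cup D_r)$. We can also make it as close as we wish to $\psi$ in $C^n(I\times B)$, and to $\id$ on $I\times D_r$.

It remains to approximate $\theta$ by elements of $\cG$. Put
\begin{align*}
S(\varepsilon,s)&=\exp(\varepsilon b_1(s)\xi_{F_1})\circ\dots\circ\exp(\varepsilon b_l(s)\xi_{F_l}),\\
\Theta_{m,t}&=S\big(\tfrac tm,\tfrac{(m-1)t}{m}\big)\circ\dots\circ S\big(\tfrac tm,\tfrac tm\big)\circ S\big(\tfrac tm,0\big).
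\end{align*}
The map $\Theta_{m,t}(z)$ is holomorphic in $(t,z)\in\C\times X$, and $(\Theta_{m,t})_{t\in I}$ belongs to $\cG$. On $\R\times\C\times X$ consider
\[
T_\varepsilon(s,t,z)=(s+\varepsilon,\,t,\,S(\varepsilon t,st)z),\qquad \zeta=(1,\,0,\,t\,\xi_{G_{st}}).
\]
Then $\partial_\varepsilon T_\varepsilon|_{\varepsilon=0}=\zeta$ and $(T_{1/m})^m(0,t,z)=(1,t,\Theta_{m,t}(z))$. For $(t,z)\in I\times(B\cup D_r)$, the trajectory of $\zeta$ through $(0,t,z)$ is $s\mapsto(s,t,\theta_{st}(z))$. It exists up to time one, and hence so do the nearby trajectories. Therefore $\Theta_{m,t}(z)$ converges uniformly on a neighborhood of $I\times(B\cup D_r)$ in $\C\times X$, and the limit is $\theta_t(z)$ for $t\in I$. By the Cauchy estimates, all derivatives in $(t,z)$ converge as well.
\end{proof}

Call an open subset of $X_\R$ a \textbf{domain} if its intersection with each component of $X_\R$ is connected or empty. Every compact subset of $X_\R$ lies in a relatively compact domain. We say that a Hamiltonian isotopy $\varphi$ and an element $\Phi\in\cG$ \textbf{agree over} a compact set $K\subset X_\R$ if, on some domain containing $K$, we have $\varphi_t=\Phi_t$ for all $t$.

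\begin{lemma}\label{step}
Suppose that $\varphi$ and $\Phi$ agree over $D_r^\R$, and let $K\subset X_\R$ be compact. Then there are Hamiltonian isotopies $\varphi^\nu$ and elements $\Phi^\nu\in\cG$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\varphi^\nu$ and $\Phi^\nu$ agree over $K$, and so do their inverses;
\item $(\varphi^\nu)^{\pm1}\to\varphi^{\pm1}$ smoothly, with equality outside a fixed compact set;
\item $\Phi_1^\nu\to\Phi_1$ locally uniformly on $U_r$, and $(\Phi^\nu_1)^{-1}\to\Phi_1^{-1}$ locally uniformly on $\Phi_1(U_r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The isotopy $\psi=\Phi^{-1}\varphi$ of $X_\R$ is the identity on a domain containing $D_r^\R$. Its Hamiltonian can therefore be normalized to vanish on this domain. Let $\Theta^\nu$ be given by Lemma \ref{local}, and put $\Phi^\nu=\Phi\Theta^\nu$. Since $\Theta^\nu_1\to\id$ on $U_r$, Rouch\'e's theorem gives $(\Theta_1^\nu)^{-1}\to\id$ locally uniformly on $U_r$. This proves (iii).

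The Hamiltonian isotopies $\psi^{-1}\Theta^\nu$ converge smoothly to $\id$. Their Hamiltonians $E^\nu$, normalized to vanish at a fixed point of each component of $X_\R$, thus converge smoothly to $0$. Choose relatively compact domains $W_0\supset K$ and
\[
W\supset K\cup\bigcup_{t\in I}\varphi_t^{-1}(\overline{W_0}),
\]
and a compactly supported function $\chi$ equal to $1$ near $\overline W$. Let $c^\nu$ be the isotopy generated by $\chi E^\nu$, and put $\varphi^\nu=\varphi c^\nu$. Then (ii) holds.

For large $\nu$ we have $c^\nu=\psi^{-1}\Theta^\nu$ on $W$, and hence $\varphi^\nu=\Phi\Theta^\nu=\Phi^\nu$ on $W$. For large $\nu$ we also have $(\varphi_t^\nu)^{-1}(W_0)\subset W$ for all $t$, so the inverses coincide on $W_0$. Discarding finitely many $\nu$, we obtain (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\varphi$ be a Hamiltonian isotopy ending at $\varphi_1$. Let $K_0\subset K_1\subset\cdots$ be an exhaustion of $X$ by compact sets, with $K_0=K_1=\emptyset$. Starting from $\varphi^0=\varphi$, $\Phi^0=\id$ and $r_0=-1$, we construct Hamiltonian isotopies $\varphi^j$, elements $\Phi^j\in\cG$ and numbers $r_j$ with the following properties.
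\begin{enumerate}
\item[($1_j$)] $\varphi^j$ and $\Phi^j$ agree over $D_{r_j}^\R$, and so do their inverses.
\item[($2_j$)] $U_{r_j}$ contains $K_{j+1}$ and at least one of the sets $\Phi_1^j(K_j)$, $(\Phi_1^j)^{-1}(K_j)$.
\item[($3_j$)] $d_k(j^k\varphi^j_1,j^k\varphi_1)<\epsilon/2$ everywhere on $X_\R$.
\item[($4_j$)] If $j\ge1$, then $(\Phi_1^j)^{\pm1}$ is $2^{-j}$-close to $(\Phi_1^{j-1})^{\pm1}$ on $K_{j-1}$. Moreover, $(\varphi^j)^{\pm1}$ is $2^{-j}$-close to $(\varphi^{j-1})^{\pm1}$ in the $C^j$-norm on $I\times(K_{j-1}\cap X_\R)$.
\end{enumerate}

Suppose that stage $j$ has been reached, and assume first that $(\Phi_1^j)^{-1}(K_j)\subset U_{r_j}$. Choose $r_{j+1}$ with
\[
K_{j+2}\cup\Phi_1^j(K_{j+1})\subset U_{r_{j+1}}.
\]
Apply Lemma \ref{step} to $(\varphi^j,\Phi^j)$ with $r=r_j$ and $K=D^\R_{r_{j+1}}$. Let $(\varphi^{j+1},\Phi^{j+1})$ be a sufficiently late term of the resulting sequence. Then (i) gives ($1_{j+1}$), and (ii) gives ($3_{j+1}$) and the second part of ($4_{j+1}$). Since $K_{j+1}\subset U_{r_j}$ and $K_j\subset\Phi_1^j(U_{r_j})$, property (iii) gives ($2_{j+1}$) and the first part of ($4_{j+1}$).

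If instead $\Phi_1^j(K_j)\subset U_{r_j}$, apply the same step to the inverses of $\varphi^j$ and $\Phi^j$, and invert the result. Conditions ($1$), ($2$) and ($4$) are symmetric under inversion. Condition ($3_{j+1}$) follows as before, because (ii) is symmetric too.

By ($4_j$), the maps $\Phi_1^j$ and their inverses converge locally uniformly on $X$. So $\Phi=\lim\Phi_1^j$ belongs to $\aut^\sigma_\omega(X)$. Likewise the $\varphi^j$ and their inverses converge smoothly, so $\varphi^\infty=\lim\varphi^j$ is a smooth isotopy. It is Hamiltonian, since a locally uniform limit of exact $1$-forms has zero periods. By ($1_j$) and ($2_j$) we have $\Phi|_{X_\R}=\varphi_1^\infty$. Passing to the limit in ($3_j$) gives the required estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:carleman}]
The manifold $X=T^*M$ is Stein, being a holomorphic vector bundle over a Stein manifold. By Section \ref{sec:real}, $(X,\ttau)$ is a complexification of $T^*M_\R$, and $\omega$ is compatible and restricts to the canonical form. Condition \eqref{D} holds by Proposition \ref{real}. The elements of $\aut^{\ttau}_\omega(X)$ whose restriction to $T^*M_\R$ is Hamiltonian form a group. By Theorem \ref{general}, these restrictions are Whitney dense in the Hamiltonian diffeomorphism group.
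\end{proof}

\section{An Example in Dimension One}\label{sec:example}

Homogeneous spaces and Danielewski surfaces satisfying the hypothesis of Theorem \ref{thm:carleman} are discussed in \cite[\S 5]{HK}. We add the circle, complexified by $M=\C^*$ with $\tau(z)=1/\bar z$. For this involution, \cite[Remark 5.6(3)]{HK} leaves both the real density property and the approximation undecided, and suggests that they fail. In fact both hold.

\begin{proposition}
For $\tau(z)=1/\bar z$, the complete $\ttau$-compatible functions generate a dense Lie subalgebra of $\holo(T^*\C^*)$. Every Hamiltonian diffeomorphism of the cylinder $T^*S^1$ can be approximated in the Whitney topology by elements of $\aut^{\ttau}_\omega(T^*\C^*)$.
\end{proposition}

\begin{proof}
The vector field $iz\,\partial/\partial z$ vanishes nowhere on $\C^*$. Its flow $z\mapsto e^{it}z$ is complete and commutes with $\tau$ for real $t$. So Proposition \ref{real} and Theorem \ref{general} apply.
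\end{proof}

For approximation on the cylinder by compositions of shears, uniformly on compact sets, see Pierre Berger and Dmitry Turaev \cite{BT}.

\end{document}
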